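\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Optimal Bounds on $\tan\beta$ and Charged Higgs Benchmarks\\ in the Softly Broken 2HDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the tree-level vacuum stability and unitarity constraints of the CP-conserving two-Higgs doublet model with a softly broken $Z_2$ symmetry. We give in closed form the allowed range of the soft mass for any spectrum, and the optimal upper bound on $\tan\beta$ away from alignment. The underlying inequality holds for any number of doublets and singlets. It sets a minimum rate for charged Higgs production in Types I and X. We also bound the charged Higgs mass in terms of the Yukawa couplings of the observed Higgs boson.
\end{abstract}

\section{Introduction}

This work concerns the region of the two-Higgs doublet model (2HDM) in which charged Higgs benchmarks can be placed. In~\cite{source} it was seen numerically, for a few spectra, that vacuum stability and unitarity can force $\tan\beta$ to be small whatever the soft mass $M$, and that the range of $M$ shrinks as $\tan\beta$ grows. We replace both observations by exact results. We first reduce the constraints and solve them for $M$. We then find the largest $\tan\beta$ compatible with given CP-even masses and mixing, together with the points that reach it. Finally we derive the consequences for charged Higgs searches. All results are at tree level, and all numbers are direct evaluations of the formulae given.

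\section{The two-Higgs doublet model}

We first fix the notation. The potential is
\begin{align}
V={}&m_1^2|\Phi_1|^2+m_2^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+{\rm h.c.})
+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4\nonumber\\
&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2
+\tfrac12\lambda_5[(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}],
\end{align}
with real parameters. We write $s,c,t$ for $\sin\beta,\cos\beta,\tan\beta=v_2/v_1$, and define $M^2=m_{12}^2/(sc)$ and
\[
\mu_i=m_i^2/v^2,\qquad n=M^2/v^2,\qquad y=\lambda_3+\lambda_4+\lambda_5,\qquad d=\lambda_3+\lambda_4-\lambda_5 .
\]
The charged and CP-odd masses are $\mu_\pm=n+(\lambda_3-y)/2$ and $\mu_A=n-\lambda_5$. The CP-even mass matrix, in units of $v^2$, is
\begin{equation}
\begin{pmatrix}\lambda_1c^2+ns^2&(y-n)sc\\ (y-n)sc&\lambda_2s^2+nc^2\end{pmatrix},
\label{mass}
\end{equation}
and $h$ is the eigenvector $(-\sin\alpha,\cos\alpha)$. Relative to the Standard Model, $h$ couples to gauge bosons with $\kappa_V=s_{\beta-\alpha}$. It couples with $\kappa_1=-\sin\alpha/c$ to the fermions that get their mass from $\Phi_1$, and with $\kappa_2=\cos\alpha/s$ to the others. The doublet $\Phi_1$ couples to no fermions in Type I, to down-type quarks and leptons in Type II, to leptons in Type X and to down-type quarks in Type Y~\cite{types}.

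In the Higgs basis the matrix (\ref{mass}) has diagonal entries $a,n_0$ and off-diagonal entry $z$, where
\begin{equation}
a=\mu_hs_{\beta-\alpha}^2+\mu_Hc_{\beta-\alpha}^2,\qquad
z=(\mu_h-\mu_H)s_{\beta-\alpha}c_{\beta-\alpha},\qquad n_0=\mu_h+\mu_H-a .
\end{equation}
Here $a$ and $z$ are the couplings usually called $Z_1$ and $Z_6$~\cite{GH}, and $z=0$ is the alignment limit. Rotating (\ref{mass}) gives
\begin{equation}
a=\lambda_1c^4+\lambda_2s^4+2ys^2c^2,\quad
P\equiv a-zt=\lambda_1c^2+ys^2,\quad
x\equiv n_0-n=s^2c^2(\lambda_1+\lambda_2-2y).
\label{aPx}
\end{equation}
The inverse relations are
\begin{equation}
\lambda_1=a-2zt+xt^2,\qquad \lambda_2=a+2z/t+x/t^2,\qquad y=a+z(1/t-t)-x,
\label{inv}
\end{equation}
and they imply
\begin{equation}
s^2c^2(\lambda_1\lambda_2-y^2)=ax-z^2=\mu_h\mu_H-an .
\label{det}
\end{equation}

We now turn to the theoretical constraints. Vacuum stability~\cite{DM} requires
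\begin{equation}
\lambda_1,\lambda_2\ge0,\qquad \lambda_3,\,y,\,d\ge-r,\qquad r\equiv\sqrt{\lambda_1\lambda_2},
\label{bfb}
\end{equation}
where we include the boundary. Unitarity~\cite{unit} requires that $\lambda_3\pm\lambda_4$, $\lambda_3\pm\lambda_5$, $\lambda_3+2\lambda_4\pm3\lambda_5$ and the eigenvalues of
\begin{equation}
\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix},\qquad
\begin{pmatrix}\lambda_1&\lambda_4\\ \lambda_4&\lambda_2\end{pmatrix},\qquad
\begin{pmatrix}\lambda_1&\lambda_5\\ \lambda_5&\lambda_2\end{pmatrix}
\label{mat}
\end{equation}
be at most $3L$ in modulus. We keep $L$ free. For numbers we use $L=8\pi/3$, which corresponds to $|{\rm Re}\,a_0|\le1/2$, with $v=246$ GeV and $m_h=125$ GeV. A point is \emph{allowed} if it obeys both constraints and has positive squared masses.

Bounds on $\tan\beta$ are known when the $Z_2$ symmetry is exact~\cite{exact}. With soft breaking, analytic conditions have been given in the alignment limit~\cite{aligned}. Away from alignment, the limits on the masses as functions of $\tan\beta$ have been obtained numerically~\cite{numeric}. Recent analyses still sample the soft mass, and in~\cite{scan} uniform sampling gave a valid fraction of $5\times10^{-6}$. It is also known that $z\tan\beta$ tends to a combination of quartic couplings at large $\tan\beta$, and so cannot be arbitrarily large~\cite{GH,CLW}. We are not aware of an earlier determination of its exact range.

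Most of the unitarity conditions are redundant. Given (\ref{bfb}), they are equivalent to
\begin{equation}
\lambda_1,\lambda_2\le L,\qquad |2\lambda_3+\lambda_4|\le3R,\qquad
\lambda_3-\lambda_4\le3L,\qquad \lambda_3+2\lambda_4\pm3\lambda_5\le3L,
\label{uni}
\end{equation}
where $R\equiv\sqrt{(L-\lambda_1)(L-\lambda_2)}$. To see this, note that the matrices (\ref{mat}) have non-negative trace, so only their larger eigenvalues matter. The first matrix gives the first two conditions in (\ref{uni}), and therefore (\ref{uni}) is necessary. For the converse, the Cauchy--Schwarz inequality gives
\[
r+R\le L,\qquad 3R+2r\le\sqrt{(3L-\lambda_1)(3L-\lambda_2)} .
\]
Let $A=\lambda_3+r$, $Y=y+r$ and $D=d+r$, which are non-negative, and let
\[
S=A+\tfrac12(Y+D)=2\lambda_3+\lambda_4+2r\le3R+2r .
\]
Both $\lambda_4=\frac12(Y+D)-A$ and $\lambda_5=\frac12(Y-D)$ are at most $S$ in modulus, which settles the other two matrices. The quantities $\lambda_3+\lambda_4+r=\frac12(Y+D)$ and $\lambda_3\pm\lambda_5+r=A\pm\frac12(Y-D)$ lie in $[-S,S]$. The quantities $\lambda_3-\lambda_4+r=2A-\frac12(Y+D)$ and $\lambda_3+2\lambda_4\pm3\lambda_5+r=Y+D-A\pm\frac32(Y-D)$ are at least $-S$. Since $S+r\le3L$, all the remaining conditions hold.

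Adding $2\lambda_3+\lambda_4\le3R$ to the linear conditions in (\ref{uni}) gives two consequences that we will need,
\begin{equation}
y\le L+R,\qquad \lambda_3\le L+R .
\label{up}
\end{equation}

\section{Allowed regions of the parameter space}

We start with the range of $M$ when all masses and angles are fixed. Define
\begin{gather*}
n_1=\frac{\mu_Hc_\alpha^2+\mu_hs_\alpha^2}{s^2},\qquad
n_2=\frac{\mu_Hs_\alpha^2+\mu_hc_\alpha^2}{c^2},\qquad
g=(\mu_H-\mu_h)\frac{\sin2\alpha}{\sin2\beta},\\
n_1'=n_1-L/t^2,\qquad n_2'=n_2-Lt^2,\qquad n_*=\min(n_1,n_2),\\
k=g+2\min(\mu_\pm,\mu_A),\qquad j=2g+2\mu_\pm+\mu_A .
\end{gather*}

\medskip\noindent\textbf{Result 1.} \emph{A spectrum with positive squared masses is allowed if and only if}
\begin{equation}
\max\Big\{N_0,\frac{g+4\mu_\pm-\mu_A-3L}{2},\frac{g+5\mu_A-2\mu_\pm-3L}{2}\Big\}\le n\le
\min\Big\{N_1,N_2,\frac{3L-g+\mu_A+2\mu_\pm}{4}\Big\},
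\label{window}
\end{equation}
\emph{where}
\begin{align*}
N_0&=\tfrac1{16}\Big[9(n_1'+n_2')-2j+3\sqrt{9(n_1'-n_2')^2+4(j-n_1')(j-n_2')}\Big],\\
N_1&=k+\frac{(n_1-k)(n_2-k)}{n_1+n_2-2k}\ \text{ if } k<n_*,\qquad N_1=n_*\ \text{ otherwise},\\
N_2&=\mu_h\mu_H/a\ \text{ if } n_*+g<0,\qquad N_2=n_*\ \text{ otherwise}.
\end{align*}

\noindent\emph{Proof.} The mass formulae give
\[
\lambda_1=t^2(n_1-n),\quad \lambda_2=(n_2-n)/t^2,\quad y=g+n,\quad \lambda_3=g+2\mu_\pm-n,\quad d=g+2\mu_A-n .
\]
The three linear conditions in (\ref{uni}) are the three unnamed entries of (\ref{window}). Positivity of $\lambda_{1,2}$ means $n\le n_*$.

The conditions $\lambda_3,d\ge-r$ read $n-k\le\sqrt{(n_1-n)(n_2-n)}$. This is automatic for $n\le k$. For $n>k$ we square, the terms in $n^2$ cancel, and we obtain $n\le N_1$.

If $n_*+g<0$, then $y<0$, and by (\ref{det}) the condition $y\ge-r$ is $n\le\mu_h\mu_H/a$. If $n_*+g\ge0$ the condition is automatic, because $y<0$ then implies $n_i-n\ge|y|$ for $i=1,2$.

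Finally, $\lambda_{1,2}\le L$ means $n\ge\max(n_1',n_2')$, and $|2\lambda_3+\lambda_4|\le3R$ reads $9(n-n_1')(n-n_2')-(j-n)^2\ge0$. This quadratic has a positive leading coefficient and is non-positive at both $n_1'$ and $n_2'$. The two conditions together therefore say that $n$ is at least its larger root, which is $N_0$. $\square$

\medskip
Since $n_1'\le N_0$ and $N_1\le n_1$, the range of $M^2$ is never wider than $Lv^2\cot^2\beta$. We now find the largest $\tan\beta$ for which it can be non-empty. Let $\bar a=L-a$.

\medskip\noindent\textbf{Result 2.} \emph{Every allowed point satisfies $z^2\le a\bar a$ and}
\begin{equation}
-\sqrt{La}\;\le\;P\;\le\;L+\sqrt{L\bar a}.
\label{main}
\end{equation}
\emph{Hence, for all $M$, $m_A$ and $m_{H^\pm}$,}
\begin{equation}
\boxed{\;\tan\beta\le t_{\max}=
\begin{cases}\big(a+\sqrt{La}\big)/z, & z>0,\\[2pt]
\big(\bar a+\sqrt{L\bar a}\big)/|z|, & z<0.\end{cases}\;}
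\label{tmax}
\end{equation}
\emph{Conversely, take any $m_h$, $m_H$ and $\beta-\alpha$ with $0<z^2\le a\bar a$.}
\begin{itemize}
\item[(i)] \emph{If $z>0$, there is an allowed point with $\tan\beta=t_{\max}$, and its vacuum is a global minimum.}
\item[(ii)] \emph{If $z<0$, there is an allowed point with $\tan\beta=t_{\max}$ provided $\bar a\ge L/25$ and $3n_0>2L-\sqrt{L\bar a}$. Its vacuum is a global minimum if $n_0\ge L$.}
\end{itemize}

\noindent\emph{Proof of the bounds.} By (\ref{bfb}), (\ref{uni}) and (\ref{up}), the couplings $\lambda_1,\lambda_2,y$ obey
\begin{equation}
0\le\lambda_1,\lambda_2\le L,\qquad -r\le y\le L+R .
\label{body}
\end{equation}
This set is invariant under the reflection
\begin{equation}
(\lambda_1,\lambda_2,y)\to(L-\lambda_1,\,L-\lambda_2,\,L-y),
\label{refl}
\end{equation}
which exchanges $r$ and $R$. By (\ref{aPx}) it sends $(a,P,z,x)$ to $(\bar a,L-P,-z,-x)$.

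If $P<0$ then $y<0$, so $y^2\le\lambda_1\lambda_2$. The identity
\[
\lambda_1a-P^2=(\lambda_1\lambda_2-y^2)s^4
\]
then gives $P^2\le\lambda_1a\le La$. This is the lower bound in (\ref{main}), and its reflection is the upper bound. Substituting $P=a-zt$ gives (\ref{tmax}).

The conditions (\ref{body}) are equivalent to $0\le q(\theta)\le L$ for all $\theta$, where
\[
q(\theta)=\lambda_1\cos^4\theta+\lambda_2\sin^4\theta+2y\sin^2\theta\cos^2\theta .
\]
The Bernstein--Szeg\H{o} inequality~\cite{BE} states that a real trigonometric polynomial $f$ of degree at most $N$ with $|f|\le K$ obeys $f'^2+N^2f^2\le N^2K^2$. We apply it to $f=q-L/2$ with $N=4$. Since $q(\beta)=a$ and $q'(\beta)=4z$, it gives $z^2\le a\bar a$.

\medskip\noindent\emph{Proof that they are reached.} Put $t=t_{\max}$. For $z>0$ choose
\begin{equation}
\lambda_1=L,\qquad \lambda_2=\big(\sqrt a+\sqrt L\,c^2\big)^2/s^4,\qquad y=-r .
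\label{ext}
\end{equation}
Then (\ref{aPx}) returns the prescribed $a$, and $P=-\sqrt{La}$, which returns the prescribed $z$. The condition $\lambda_2\le L$ is $\sqrt a\le\sqrt L(s^2-c^2)$, that is, $t^2\ge(\sqrt L+\sqrt a)^2/\bar a$. This is the hypothesis $z^2\le a\bar a$. By (\ref{det}) we have $x=z^2/a$.

For $z<0$ we construct (\ref{ext}) for $(\bar a,-z)$ and apply the reflection (\ref{refl}). This gives
\[
\lambda_1=r=0,\qquad R=\big(\sqrt{L\bar a}+Lc^2\big)/s^2\ge\sqrt{L\bar a},\qquad y=L+R,\qquad x=-z^2/\bar a .
\]

In both cases we set $n=n_0-x$, which reproduces the whole CP-even mass matrix, and choose
\[
\lambda_3=d=2R-y/3,\qquad \lambda_4=\lambda_5=2y/3-R .
\]
Then $2\lambda_3+\lambda_4=3R$, and the linear conditions in (\ref{uni}) become $3R-y\le3L$ and $y-R\le L$. For $z>0$ we have $R=0$ and $y=-r$, so these hold, and $\lambda_3=r/3\ge0$. For $z<0$ they hold because $y=L+R$ and $R\le L$, and $\lambda_3=(5R-L)/3\ge0$ because $\bar a\ge L/25$. The remaining masses are
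\begin{equation}
\begin{array}{lll}
z>0:&\quad n=\mu_h\mu_H/a,&\quad \mu_\pm=\mu_A=n+\frac23\big(\sqrt{La}+Lc^2\big)/s^2,\\[4pt]
z<0:&\quad n=n_0+z^2/\bar a,&\quad \mu_\pm=\mu_A=n-\frac13(2L-R).
\end{array}
\label{bench}
\end{equation}
They are positive under the stated hypotheses, so the points are allowed.

For the depth of the vacuum we use field bilinears, as in~\cite{bilinear}. Let $\delta_1,\delta_2,\delta_R,\delta_I$ be the shifts of $|\Phi_1|^2$, $|\Phi_2|^2$, ${\rm Re}\,\Phi_1^\dagger\Phi_2$ and ${\rm Im}\,\Phi_1^\dagger\Phi_2$ from their vacuum values. Let $\ell=|c\Phi_2-s\Phi_1|^2$ and $\mathcal N=|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2$, both non-negative. By stationarity, the part of $V$ linear in the shifts is $m_{H^\pm}^2\ell$. Using $\frac12v^2\ell=\mathcal N-\delta_1\delta_2+\delta_R^2+\delta_I^2$, we obtain
\begin{align}
V-V_{\rm vac}={}&\tfrac12\big(\sqrt{\lambda_1}\,\delta_1-\sqrt{\lambda_2}\,\delta_2\big)^2+(\lambda_3+r)\mathcal N\nonumber\\
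&+(y+r)\delta_R^2+(d+r)\delta_I^2+\tfrac12(2n-y-r)v^2\ell .
\end{align}
The vacuum is therefore a global minimum if $2n\ge y+r$. For $z>0$ this holds because $y+r=0$. For $z<0$ it holds when $n_0\ge L$, because $y+r\le2L$. $\square$

\medskip
Near alignment, with $h$ the observed state and $s_{\beta-\alpha}>0$, eq.~(\ref{tmax}) becomes
\begin{equation}
-(323\ {\rm GeV})^2\lesssim(m_H^2-m_h^2)\cos(\beta-\alpha)\tan\beta\lesssim(995\ {\rm GeV})^2 .
\end{equation}
The two signs of $\cos(\beta-\alpha)$ differ by a factor of about $9.5$. In this regime the hypotheses of (ii) amount to $m_H\gtrsim415$ GeV, and $n_0\ge L$ to $m_H\gtrsim712$ GeV. For a lighter $H$ with $z<0$ the bound remains valid, but we do not claim that it is reached. In that case, and whenever $m_A$ and $m_{H^\pm}$ are prescribed, Result~1 decides whether a given $\tan\beta$ is allowed.

Exchanging the doublets sends $(t,z)$ to $(1/t,-z)$ and gives the smallest $\tan\beta$. Not every value between the two extremes need be allowed. From (\ref{inv}), the inequality $\lambda_1-t^4\lambda_2\le L$ reads $-2zt(1+t^2)\le\bar a+at^4$. For $a=0.3$, $z=-0.6$ and $n_0\ge L$, the extremes $0.32$ and $27$ are both reached, while $\tan\beta=3$ is excluded.

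The proof of (\ref{main}) used only (\ref{body}), and so it extends beyond two doublets.

\medskip\noindent\textbf{Result 3.} \emph{Consider a renormalizable potential for any number of doublets and singlets, with or without CP violation, that is bounded from below and has scattering eigenvalues at most $3L$. Suppose that its quartic doublet terms are invariant under $\Phi_1\to-\Phi_1$, that the vacuum is neutral, and that a fermion $f$ gets its mass from $\Phi_1$ alone. Let $\kappa_V^i$ and $\kappa_f^i$ be the gauge and scalar Yukawa couplings of the neutral mass eigenstates. Then (\ref{main}) holds with}
\[
a=\sum_i\mu_i(\kappa_V^i)^2,\qquad P=\sum_i\mu_i\kappa_V^i\kappa_f^i .
\]

\noindent\emph{Proof.} Rotate the even doublets so that at most one of them, $\Phi_2$, has a vacuum expectation value, and make $v_1$ and $v_2$ real. Freeze all other fields at their vacuum values and put $\Phi_i=(0,\phi_i/\sqrt2)$ with $\phi_i$ real. By gauge invariance the potential is a constant plus a quadratic form plus
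\[
W=\tfrac18\big(\lambda_1\phi_1^4+\lambda_2\phi_2^4+2y\phi_1^2\phi_2^2\big).
\]
At the vacuum, stationarity and Euler's theorem show that the Hessian applied to $(v_1,v_2)$ equals $2\nabla W$. Now $\kappa_V^i$ is the component of the $i$th eigenvector along $(c,s)$, and $c\,\kappa_f^i$ is its component along $\phi_1$. The two sums are therefore given by the expressions (\ref{aPx}) for $a$ and $P$.

Stability gives $q(\theta)\ge0$. The doublet $\Phi=\cos\theta\,\Phi_1+\sin\theta\,\Phi_2$ has the self-interaction $\frac12q(\theta)|\Phi|^4$. As in the Standard Model, the normalized $O(4)$-singlet two-particle state made from its components has the diagonal scattering matrix element $3q(\theta)$. This cannot exceed the largest eigenvalue, so $q(\theta)\le L$. Hence (\ref{body}) holds and (\ref{main}) follows. $\square$

\medskip
The bound on the sum $a$ and the relation $\sum_i\kappa_V^i\kappa_f^i=1$ are classical~\cite{sum}. Result~3 bounds the mass-weighted version of the second sum, uniformly in $\tan\beta$. By Result~2, neither side can be improved.

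\section{Charged Higgs production and decay}

We begin with production. In Types I and X the $tbH^\pm$ coupling is proportional to $\cot\beta$, and it was noted in~\cite{source} that the signal is lost at large $\tan\beta$. Any misalignment limits this loss. For $m_{H^\pm}>m_t$, at leading order and at fixed $m_{H^\pm}$,
\begin{equation}
\sigma(pp\to tbH^\pm)\ \ge\ \sigma(pp\to tbH^\pm)\big|_{\tan\beta=1}\,\big/\,t_{\max}^2 .
\label{floor}
\end{equation}
For example, take $m_H=m_{H^\pm}=300$ GeV and $\cos(\beta-\alpha)=-0.1$, so that $t_{\max}=14.5$. The 2189 fb quoted in~\cite{source} for $\tan\beta=1$ then implies at least 10 fb for every allowed $M$ and $m_A$. In Type I the ratio of the $H^\pm\to W^\pm h$ width to the fermionic width scales as $\cos^2(\beta-\alpha)\tan^2\beta$ at fixed masses, so (\ref{tmax}) also bounds this ratio from above.

In table~\ref{tab} we list benchmarks that saturate (\ref{floor}). They have $m_A=m_{H^\pm}$, so the contributions to the $\rho$ parameter that are quadratic in the scalar masses cancel. They are meant for Type I, where the tree-level couplings of $h$ stay within 3\% of their standard values. We have not confronted them with direct searches.

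\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccc}\hline\hline
$m_H$ (GeV)&$\cos(\beta-\alpha)$&$t_{\max}$&$M$ (GeV)&$m_{H^\pm}=m_A$ (GeV)&$\sigma/\sigma_{\tan\beta=1}$\\ \hline
300&$-0.05$&28.4&298&386&$1.2\times10^{-3}$\\
500&$-0.05$&9.13&491&553&$1.2\times10^{-2}$\\
500&$-0.10$&4.86&466&546&$4.2\times10^{-2}$\\
800&$-0.02$&8.46&794&834&$1.4\times10^{-2}$\\
800&$-0.05$&3.54&763&822&$8.0\times10^{-2}$\\
800&$+0.05$&31.7&800&685&$1.0\times10^{-3}$\\
800&$+0.10$&15.8&801&686&$4.0\times10^{-3}$\\ \hline\hline
\end{tabular}
\caption{Benchmarks with the largest allowed $\tan\beta$, for $m_h=125$ GeV. All are global minima. They lie on the boundary of the allowed region, so the unrounded values from (\ref{tmax}) and (\ref{bench}) should be used as input.}
\label{tab}
\end{center}
\end{table}

Result~1 also tests existing benchmarks. Table~1 of~\cite{source} has $m_{H^\pm}=m_A=100$ GeV, $m_H=M=300$ GeV, $m_h=120$ GeV and $s_{\beta-\alpha}=1$. This gives $\lambda_3=-2.41$ and $r=0.24$, which violates (\ref{bfb}) for every $\tan\beta$. At $\tan\beta=3$ the point is repaired by taking $M$ between about 190 and 200 GeV. At $\tan\beta=7$ and $30$ no value of $M$ works, since $N_1=1.139<n_1'=1.321$ and $N_1=1.461<n_1'=1.478$ respectively. A different neutral spectrum is needed there.

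We now move to Types II, X and Y, where large $\tan\beta$ shows up in the Yukawa couplings of $h$. Assume $m_H>m_h$. For every fermion we have $P=\mu_h+(\mu_H-\mu_h)(1-\kappa_V\kappa_f)$, with the doublets exchanged if $\kappa_f=\kappa_2$. We also have $a=\mu_h+(\mu_H-\mu_h)\eta$ with $\eta=1-\kappa_V^2$. With $\epsilon=\kappa_V\kappa_f-1$, eq.~(\ref{main}) gives
\begin{align}
\epsilon<0:&\qquad \mu_H-\mu_h\le\frac{L-\mu_h+\sqrt{L(L-\mu_h)}}{|\epsilon|},\\
\epsilon>0:&\qquad \mu_H-\mu_h\le\frac{2\mu_h\epsilon+L\eta+\sqrt{L^2\eta^2+4L\mu_h\epsilon(\epsilon+\eta)}}{2\epsilon^2}.
\end{align}
The first line uses $a\ge\mu_h$, and the second solves the quadratic inequality that follows from $P\ge-\sqrt{La}$. For $\kappa_V\to1$, a 5\% suppression of $\kappa_b$ or $\kappa_\tau$ requires $m_H\le4.5$ TeV, while a 5\% enhancement requires $m_H\le1.5$ TeV. The charged Higgs boson cannot be much heavier. From (\ref{aPx}), (\ref{bfb}) and (\ref{up}),
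\[
\mu_\pm-n_0=\tfrac12\lambda_3-\tfrac12y\cos^22\beta-s^2c^2(\lambda_1+\lambda_2)\le\tfrac12(L+R+r)\le L ,
\]
and therefore $m_{H^\pm}^2\le m_H^2+(712\ {\rm GeV})^2$.

For suppressed or wrong-sign couplings there is a direct bound. Let $\xi=\kappa_1/\kappa_2$, which is $\kappa_b/\kappa_t$ in Types II and Y and $\kappa_\tau/\kappa_t$ in Type X.

\medskip\noindent\textbf{Result 4.} \emph{If $-1\le\xi<1$ and $\tan^2\beta\ge2\xi$, every allowed point satisfies}
\begin{equation}
m_{H^\pm}^2\le\frac{2Lv^2-\xi\,m_h^2/\sin^2\beta}{1-\xi}.
\label{mch}
\end{equation}
\emph{In the wrong-sign limit $\xi=-1$, for $m_h=125$ GeV, $L=8\pi/3$ and each $\tan\beta\ge1$, the exact maximum is}
\begin{equation}
\max m_{H^\pm}^2=\frac{v^2}{2}\Big[L+\sqrt{L\big(L-\mu_h(1-\cot^4\beta)\big)}+\frac{\mu_h}{\sin^2\beta}\Big].
\label{ws}
\end{equation}

\noindent\emph{Proof.} The state $h$ is the eigenvector $(\kappa_1c,\kappa_2s)$ of (\ref{mass}). The first row of the eigenvalue equation, with $n=\mu_\pm+(y-\lambda_3)/2$, gives
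\begin{equation}
(1-\xi)\mu_\pm=\tfrac12(1-\xi)\lambda_3+\tfrac12(1+\xi)y+\xi(\lambda_1c^2-\mu_h)/s^2 .
\label{row}
\end{equation}
By (\ref{up}) the first two terms add up to at most $L+R$, and $R\le\sqrt{L(L-\lambda_1)}\le L-\lambda_1/2$. The total coefficient of $\lambda_1$ is then $\xi/t^2-1/2\le0$, which proves (\ref{mch}).

For $\xi=-1$ the two rows together give $\lambda_2=\mu_h+(\lambda_1-\mu_h)/t^4$. Both $R$ and the last term of (\ref{row}) are thus largest at $\lambda_1=0$, and (\ref{ws}) is an upper bound. It is reached for
\[
\lambda_1=0,\qquad \lambda_3=L+R,\qquad \lambda_4=R-2L,\qquad \lambda_5=2R-L .
\]
Here $R>0.98L$, $y=4R-2L>0$ and $d=0$. Also $2\lambda_3+\lambda_4=3R$, $\lambda_3-\lambda_4=3L$ and $\lambda_3+2\lambda_4+3|\lambda_5|=9R-6L\le3L$, so (\ref{bfb}) and (\ref{uni}) hold. The other masses are $\mu_A=\mu_h/(2s^2)>0$ and $\mu_H=\frac12[y+\mu_h(1-1/t^2)]>\mu_h$. The vacuum is a global minimum because $2n-y=\mu_h/s^2>0$. $\square$

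\medskip
The bound (\ref{mch}) is roughly $m_{H^\pm}\lesssim1\ {\rm TeV}/\sqrt{1-\xi}$. It is optimal to within 1\% at large $\tan\beta$. Indeed, the couplings $\lambda_1=0$, $\lambda_3=2R$, $\lambda_5=-\lambda_4=R$ satisfy (\ref{bfb}) and (\ref{uni}) and give $(1-\xi)\mu_\pm=2R-\xi\mu_h/s^2$. As $\tan\beta\to\infty$ we have $\lambda_2\to\mu_h$, so $R\to0.984L$.

The maximum (\ref{ws}) falls from 723 GeV at $\tan\beta=1$ to 715 GeV at large $\tan\beta$. That the wrong-sign limit cannot decouple is known, and its mass range has been studied numerically~\cite{wrong}. Eq.~(\ref{ws}) shows that any limit from $B\to X_s\gamma$ above 723 GeV excludes it in Types II and Y. The 800 GeV limit of~\cite{MRS} does so, but the 670 GeV limit adopted in~\cite{dihiggs} does not.

\section{Conclusion}

We have solved the stability and unitarity constraints for the soft mass of the 2HDM and found the optimal bound on $\tan\beta$ away from alignment. For $z>0$ the bound is reached for every admissible CP-even spectrum, and for $z<0$ it is reached under the conditions of Result~2. Misalignment guarantees a minimum $tbH^\pm$ rate in Types I and X, and a shifted Yukawa coupling bounds the charged Higgs mass in Types II, X and Y. The extremal points saturate tree-level unitarity. Loop-corrected conditions~\cite{nlo} will change the constants, and are not covered by our proofs.

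\end{document}
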